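\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ctwo}{\ensuremath{\mathcal{C}^2}}
\newcommand{\Smon}{\ensuremath{\mathbb{S}^{\mathrm{mon}}_{\mathcal{C}^2}}}
\newcommand{\FOPres}{\ensuremath{\mathrm{FO}^2_{\mathrm{Pres}}}}
\newcommand{\NExpTime}{\textsc{NExpTime}}
\newcommand{\NTwoExpTime}{\textsc{N2ExpTime}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\pE}{\mathtt{E}}
\newcommand{\pF}{\mathtt{F}}
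\newcommand{\pL}{\mathtt{L}}
\newcommand{\pP}{\mathtt{P}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\adr}{\mathsf{adr}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\match}{\phi_{\mathrm{match}}}
\newcommand{\Trans}{\mathsf{Trans}}
\newcommand{\defend}{\hfill$\Diamond$}

\title{Matching Perspectives:\\
A Short Proof that Monodic Standpoints are Complexity-Neutral\\
over Counting Two-Variable First-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monodic standpoint \Ctwo{} adds modal operators for multi-perspective modelling
to the two-variable fragment of first-order logic with counting. G\'omez
\'Alvarez and Rudolph showed that it translates into plain \Ctwo{} in polynomial
time, preserving satisfiability and finite satisfiability. Both problems are
therefore \NExpTime-complete.

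We give a short, self-contained proof of this theorem, based on two changes to
their argument. First, we rename all modal subformulae at the outset, so that no
model construction needs a truth lemma for modal formulae. Second, our
translation does not track individuals from one world to another. It only
requires all worlds to have equally many elements of each type, and one axiom
schema suffices to say so.
\end{abstract}

\section{Introduction}

Ontologies written by different communities often describe the same things in
incompatible ways. Standpoint logic \citep{GR21} lets such descriptions coexist
by attributing them to perspectives: $\lozenge_{\mathsf{s}}\psi$ states that
$\psi$ is conceivable from the standpoint $\mathsf{s}$. A recurring question is
whether these operators make reasoning harder. For \emph{monodic} extensions,
where a modalised formula has at most one free variable, they leave the
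complexity of the description logics $\mathcal{EL}$ \citep{GRS23} and
$\mathcal{SHIQ}$ \citep{GR24} unchanged.

\citet{GR25} obtained the same answer for \Ctwo, the counting two-variable
fragment of first-order logic, and derived from it complexity bounds for
standpoint extensions of OWL~1 and OWL~2. Their main theorem is a polytime
translation of monodic standpoint \Ctwo{} into plain \Ctwo. To justify it, they
close a structure under permutations, select exponentially many worlds,
axiomatise a stack of these worlds up to isomorphism, and translate formulae
recursively. \citet{AHKMW25} reach the \NExpTime{} bound for monodic S5 over
\Ctwo{} by another route, as part of a study that also covers multimodal logics
and non-rigid constants. They use quasimodels built from multisets of types,
pass to weak quasimodels with exponentially many worlds, and then apply
techniques specific to \Ctwo.

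In this paper, we prove the translation theorem in full by a shorter argument.
Section~\ref{sec:prelim} brings formulae into a normal form in which diamonds
occur only in definitions of unary predicates. These predicates colour the
domain. Section~\ref{sec:sat} shows that all that needs to be known about the
worlds is which colours satisfy which formulae, and that each colour occurs
equally often in every world. Both conditions are easy to state in \Ctwo. The
translation theorem uses no outside result, and the complexity bound uses only
the known complexity of plain \Ctwo.

Several ingredients are inherited. From \citet{GR25} we take the elimination of
standpoint symbols and constants, the selection of witnesses per type, the use
of permuted copies of worlds, and the layers with binary addresses, in which a
diamond becomes a quantifier over elements of the same type. Describing a world
by the multiplicities of its types is the viewpoint of \citet{AHKMW25}.
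Renaming subformulae goes back to \citet{Scott62} and is standard for monodic
logics \citep{WZ01}, and closing S5 models under permutations goes back at least
to \citet{Fine78}. Our contribution is the simplification obtained by renaming
first and replacing the stack by a condition on cardinalities.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monodic Standpoint \texorpdfstring{\Ctwo}{C2}}

We work with first-order standpoint logic \citep{GRS22}, restricted as in
\citet{GR25}.

\begin{definition}
A \emph{signature} consists of predicates of arity at most two, constants, and
standpoint symbols, among them the universal standpoint $*$. \emph{Standpoint
expressions} $\se$ are built from standpoint symbols with $\cap$, $\cup$ and
$\setminus$. A \emph{term} is a constant or one of the variables $x,y$. The
formulae of \emph{monodic standpoint \Ctwo}, written \Smon, are given by
\[
\phi,\psi ::= \pP(t_1,\ldots,t_k) \mid t_1\doteq t_2 \mid \neg\phi \mid
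\phi\wedge\psi \mid \exists^{\lhd n}z.\phi \mid \lozenge_{\se}\phi ,
\]
where the $t_i$ are terms, $z\in\{x,y\}$, ${\lhd}\in\{\leq,=,\geq\}$ and
$n\in\mathbb{N}$, and where $\lozenge_\se$ is applied only to formulae with at
most one free variable. A formula without diamonds is \emph{plain}. \defend
\end{definition}

The other connectives, $\exists$ and $\forall$ are the usual abbreviations, and
empty conjunctions are true. Formulae are measured by their length, with numbers
written in binary.

\begin{definition}
A \emph{standpoint structure} $\M=\langle\Delta,\Pi,\sigma,\gamma\rangle$ has a
non-empty domain $\Delta$ and a non-empty set $\Pi$ of \emph{worlds} (or
precisifications). The map $\sigma$ assigns a subset of $\Pi$ to each standpoint
symbol, with $\sigma(*)=\Pi$, and extends to standpoint expressions by the set
operations. The map $\gamma$ assigns to each world a first-order interpretation
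over $\Delta$, such that each constant denotes the same element in all worlds.

At a world $\pi$ and under an assignment $v$, atoms, connectives and quantifiers
are evaluated as in $\gamma(\pi)$, and
\[
\M,\pi,v\models\lozenge_\se\psi \quad\text{iff}\quad
\M,\pi',v\models\psi \text{ for some } \pi'\in\sigma(\se).
\]
We call $\M$ a \emph{model} of $\phi$ if $\M,\pi,v\models\phi$ for all $\pi$ and
$v$. A formula is \emph{satisfiable} if it has a model, and \emph{finitely
satisfiable} if it has a model with finite $\Delta$. \defend
\end{definition}

For plain sentences these notions agree with the classical ones, since one world
suffices. If $\chi$ is plain and has no free variable other than $x$, we write
$\I\models\chi[\delta]$ to say that $\chi$ holds in the interpretation $\I$ under
$x\mapsto\delta$.

\begin{theorem}[\citealp{PH05}]\label{thm:c2}
Satisfiability and finite satisfiability of plain \Ctwo{} sentences over unary
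and binary predicates, with equality and binary-coded numbers, are
\NExpTime-complete.
\end{theorem}

\subsection{Transformation into Normal Form}

\begin{definition}
A sentence is in \emph{normal form} if it contains no constants and no nullary
predicates and has the shape
\begin{equation}\label{eq:nf}
\alpha\;\wedge\bigwedge_{1\leq i\leq\ell}
\forall x.\big(\pE_i(x)\leftrightarrow\lozenge_*\psi_i\big),
\end{equation}
where $\alpha$ is a plain sentence, the $\pE_i$ are unary predicates, and the
$\psi_i$ are plain formulae with no free variable other than $x$. The $\pE_i$ may
occur in $\alpha$ and in any $\psi_j$. \defend
\end{definition}

Thus $\M$ is a model of \eqref{eq:nf} iff every world satisfies $\alpha$ and
interprets each $\pE_i$ as the set of elements that satisfy $\psi_i$ in some
world. In particular, the $\pE_i$ are \emph{rigid}: they have the same extension
in all worlds.

\begin{lemma}\label{lem:nf}
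From an \Smon{} formula, one can compute in polynomial time a sentence in normal
form that has models over exactly the same domains.
\end{lemma}

\begin{proof}
Prefix the formula with $\forall x.\forall y$ and apply the following steps. Each
replacement keeps the free variables of the replaced subformula, so monodicity is
preserved.

\emph{Step 1: standpoints and nullary predicates.} For each nullary predicate or
standpoint symbol $N\neq *$, let $\widehat N$ be $\exists x.\pP_N(x)$ with $\pP_N$
fresh, and let $\widehat *$ be $\forall x.\,x\doteq x$. Define $\widehat\se$ by
reading $\cap,\cup,\setminus$ as $\wedge,\vee,\wedge\neg$. Replace each nullary
atom $N$ by $\widehat N$ and each $\lozenge_\se\psi$ by
$\lozenge_*(\widehat\se\wedge\psi)$. This preserves truth whenever each
$\widehat N$ holds in exactly the worlds that satisfy $N$ (or belong to
$\sigma(N)$). We can arrange this from either side: interpret $\pP_N$ as $\Delta$
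or $\emptyset$ in each world, or define the meaning of $N$ from $\widehat N$.

\emph{Step 2: constants.} For each constant $c$, take a fresh $\pP_c$ and add the
conjuncts $\exists^{=1}x.\pP_c(x)$ and
$\forall x.(\pP_c(x)\leftrightarrow\lozenge_*\pP_c(x))$. They say that $\pP_c$ is
the same singleton in all worlds. An atom $A$ containing $c$ omits some variable
$z\in\{x,y\}$. Replace $A$ by $\exists z.(\pP_c(z)\wedge A')$, where $A'$ has $z$
in place of $c$. The two formulae are equivalent when $c$ denotes the element of
$\pP_c$, which can again be arranged from either side. Each atom is free of
constants after at most two replacements.

\emph{Step 3: diamonds.} Call the current sentence $\alpha$. As long as $\alpha$
contains a diamond, pick an occurrence of $\lozenge_*\psi$ with $\psi$ plain, and
a fresh unary $\pE$. Replace the occurrence by $\pE(z)$ if $z$ is free in $\psi$,
and by $\exists x.\pE(x)$ if $\psi$ is a sentence. Outside $\alpha$, add the
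conjunct $\forall x.(\pE(x)\leftrightarrow\lozenge_*\psi')$, where $\psi'$ is
$\psi$ with $x$ and $y$ interchanged throughout if $y$ is free in $\psi$, and is
$\psi$ otherwise. Every structure can be expanded to a model of this conjunct, and
in any such model the occurrence and its replacement are equivalent at all worlds.

Each standpoint expression, atom and diamond contributes a number of new symbols
linear in its own length (constant, for a diamond), so the procedure runs in
polynomial time.
\end{proof}

\section{Satisfiability in Monodic Standpoint \texorpdfstring{\Ctwo}{C2}}
\label{sec:sat}

Fix a sentence $\phi$ of the form \eqref{eq:nf}. We represent worlds as disjoint
layers of one first-order interpretation. Section~\ref{sec:layers} shows how to
evaluate a formula inside a layer, Section~\ref{sec:match} makes the layers agree
in size, and Section~\ref{sec:trans} assembles the translation.

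\begin{example}\label{ex:chair}
The following sentence, a reduced variant of the running example of
\citet{GR25}, says that there is exactly one chair and that everyone is
conceivably the chair:
\[
\exists^{=1}x.\mathtt{Chair}(x)\;\wedge\;\forall x.\pE_1(x)\;\wedge\;
\forall x.\big(\pE_1(x)\leftrightarrow\lozenge_*\mathtt{Chair}(x)\big).
\]
A model needs at least as many worlds as elements, so we cannot keep all worlds as
layers. However, any one world determines enough others by renaming its elements.
\defend
\end{example}

\subsection{Layered Interpretations}\label{sec:layers}

Let $m=2\ell$. We extend the signature of $\phi$ by fresh unary predicates
$\pL_1,\ldots,\pL_m$ and a fresh binary predicate $\pF$.

\begin{definition}
Let $\I$ interpret the extended signature. The \emph{colour} of an element $\delta$
is the set $\{i\mid\delta\in\pE_i^\I\}$. Its \emph{address} is the vector in
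$\{0,1\}^m$ whose $j$th bit is $1$ iff $\delta\in\pL_j^\I$. The \emph{layer}
$\I_\delta$ is the interpretation of the signature of $\phi$ that $\I$ induces on
the elements having the same address as $\delta$. Equality of colours and of
addresses is expressed by
\[
\col(x,y)=\bigwedge_{1\leq i\leq\ell}\big(\pE_i(x)\leftrightarrow\pE_i(y)\big),
\qquad
\adr(x,y)=\bigwedge_{1\leq j\leq m}\big(\pL_j(x)\leftrightarrow\pL_j(y)\big).
\]
For a plain formula $\chi$, obtain $\chi^\circ$ by guarding all quantifiers, that
is, by putting
$(\exists^{\lhd n}z.\eta)^\circ=\exists^{\lhd n}z.(\adr(x,y)\wedge\eta^\circ)$ and
leaving atoms and connectives unchanged. Let $\chi^\loc$ be
$\exists y.(x\doteq y\wedge\chi^\circ)$. \defend
\end{definition}

\begin{lemma}\label{lem:loc}
If $\chi$ is $\alpha$ or one of the $\psi_i$, then $\I\models\chi^\loc[\delta]$ iff
$\I_\delta\models\chi[\delta]$.
\end{lemma}

\begin{proof}
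We show by induction on subformulae $\eta$ of $\chi$ that $\I,v\models\eta^\circ$
iff $\I_\delta,v\models\eta$, for all $v$ mapping both variables into $\I_\delta$.
Atoms and connectives are immediate. When $z$ is quantified, the other variable
keeps its value in $\I_\delta$, so $\adr(x,y)$ lets $z$ range over exactly
$\I_\delta$. By the induction hypothesis, the two quantifiers then count the same
set. The lemma is the case $v(x)=v(y)=\delta$.
\end{proof}

\subsection{Matching the Layers}\label{sec:match}

To serve as worlds over a common domain, the layers must have equally many elements
of each colour. There are exponentially many layers, but their addresses form a
hypercube, so it is enough to match them along its $m$ directions.

\begin{definition}
Let $\flip_j(x,y)$ be $\adr(x,y)$ with its $j$th conjunct negated, and let
\[
\match=\bigwedge_{1\leq j\leq m}\forall x.\exists^{=1}y.
\big(\pF(x,y)\wedge\pF(y,x)\wedge\col(x,y)\wedge\flip_j(x,y)\big).
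\tag*{$\Diamond$}
\]
\end{definition}

\begin{lemma}\label{lem:match}
If $\I\models\match$ and the elements $\varepsilon,\delta$ have the same colour,
then some colour-preserving bijection from the domain of $\I_\varepsilon$ onto that
of $\I_\delta$ maps $\varepsilon$ to $\delta$.
\end{lemma}

\begin{proof}
In the $j$th conjunct, the formula in brackets is symmetric in $x$ and $y$. Hence it
defines an involution $f_j$ of the domain of $\I$, which preserves colours and flips
exactly the $j$th address bit. Compose, in any order, the $f_j$ for the bits in
which the addresses of $\varepsilon$ and $\delta$ differ. The result is a
colour-preserving permutation that maps $\I_\varepsilon$ onto $\I_\delta$ as sets. It
sends $\varepsilon$ to some $\delta'$ with the same address and colour as $\delta$.
If $\delta'\neq\delta$, follow it by the transposition of $\delta'$ and $\delta$.
\end{proof}

\subsection{The Translation}\label{sec:trans}

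The translation says that every layer satisfies $\alpha$, and it reads
$\lozenge_*\psi_i$ as ``some element of the same colour satisfies $\psi_i$ in its own
layer''.

\begin{definition}
The plain \Ctwo{} sentence $\Trans(\phi)$ is the conjunction of $\match$ with
\begin{gather}
\forall x.\,\alpha^\loc, \tag{T1}\label{T1}\\
\bigwedge_{1\leq i\leq\ell}\forall y.\Big(\pE_i(y)\leftrightarrow
\exists x.\big(\col(x,y)\wedge\psi_i^\loc\big)\Big). \tag{T2}\label{T2}
\end{gather}
It has quadratically many symbols and is computable from $\phi$ in polynomial time.
\defend
\end{definition}

\begin{theorem}\label{thm:main}
From any \Smon{} formula, one can compute in polynomial time a plain \Ctwo{} sentence
over unary and binary predicates that is satisfiable iff the given formula is, and
finitely satisfiable iff the given formula is.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nf}, we may assume that the formula is our $\phi$ in normal form.
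We show that $\Trans(\phi)$ is as required.

\emph{From worlds to layers.} Let $\M=\langle\Delta,\Pi,\sigma,\gamma\rangle$ be a
model of $\phi$. As the $\pE_i$ are rigid, each element has the same colour in all
worlds. For every colour $C$ that occurs and every $i\in C$, choose a world in which
some element of colour $C$ satisfies $\psi_i$. Such a world exists by \eqref{eq:nf}.
We have chosen at most $\ell\cdot 2^\ell\leq 2^m$ worlds, so we can list them as
$(\pi_a)_{a\in\{0,1\}^m}$, filling the unused positions with arbitrary worlds.

Let $\I$ be the disjoint union of the $\gamma(\pi_a)$, with domain
$\Delta\times\{0,1\}^m$. Give $(\delta,a)$ the address $a$, so that its layer is a copy
of $\gamma(\pi_a)$, and let $\pF$ relate any two elements with the same first component.
Then $\match$ holds, as $(\delta,a)$ has the colour of $\delta$ for every $a$. By
Lemma~\ref{lem:loc}, \eqref{T1} holds too, and the implications from left to right in
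\eqref{T2} hold by the choice of worlds. For the converse implications, suppose
$(\varepsilon,b)$ satisfies $\psi_i$ in its layer. Then $\varepsilon$ satisfies
$\lozenge_*\psi_i$ in $\M$, so its colour contains $i$. Hence all elements of that colour
are in $\pE_i^\I$.

\emph{From layers to worlds.} Let $\I\models\Trans(\phi)$, and let $\Delta$ be the domain
of one of its layers. As worlds, take all pairs $(\J,f)$ where $\J$ is a layer and $f$ is a
colour-preserving bijection from the domain of $\J$ onto $\Delta$. The identity on $\Delta$
gives at least one world. Let $\gamma(\J,f)$ be the isomorphic image of $\J$ under $f$.
Every world satisfies $\alpha$ by \eqref{T1} and Lemma~\ref{lem:loc}, and interprets $\pE_i$
as $\pE_i^\I\cap\Delta$ because $f$ preserves colours. Finally, for $\delta\in\Delta$,
\begin{align*}
\delta\text{ satisfies }\psi_i\text{ in some world}
&\iff \J\models\psi_i[f^{-1}(\delta)]\text{ for some world }(\J,f)\\
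&\iff \I_\varepsilon\models\psi_i[\varepsilon]
      \text{ for some $\varepsilon$ with the colour of $\delta$}\\
&\iff \delta\in\pE_i^\I .
\end{align*}
The first equivalence is invariance under isomorphism. In the second, take
$\varepsilon=f^{-1}(\delta)$ in one direction and use Lemma~\ref{lem:match} in the other. The
third is \eqref{T2} with Lemma~\ref{lem:loc}. So we have a model of $\phi$.

The first construction multiplies the size of the domain by $2^m$, and the second passes to a
subset of the domain. Both therefore preserve finiteness.
\end{proof}

\begin{example}
In Example~\ref{ex:chair}, only one colour occurs. The first construction selects one world,
and four copies of it form a model of the translation. The second construction then produces,
for each element, a world in which that element is the chair.

To see why $\match$ is needed, let $\alpha$ be $\forall x.(\pE_1(x)\wedge\pE_2(x))$ and let
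$\psi_i$ be $\exists^{=i}y.\,y\doteq y$ for $i=1,2$. Then $\phi$ is unsatisfiable, while
\eqref{T1} and \eqref{T2} have a model with two layers, of sizes one and two. \defend
\end{example}

Since \Smon{} contains plain \Ctwo, Theorems~\ref{thm:c2} and~\ref{thm:main} give matching
bounds.

\begin{corollary}
Both satisfiability and finite satisfiability of \Smon{} formulae are \NExpTime-complete.
\end{corollary}

The proof also covers the extension to richer counting noted by \citet{GR25}. The logic
\FOPres{} has quantifiers $\exists^S$, stating that the number of witnesses lies in an
ultimately periodic set $S\subseteq\mathbb{N}\cup\{\infty\}$. Its satisfiability and finite
satisfiability problems are in \NTwoExpTime{} \citep{BKT20}. Lemma~\ref{lem:nf} leaves the
quantifiers of the input untouched, the proof of Lemma~\ref{lem:loc} shows that the counted
sets coincide, and $\exists^S$ is invariant under isomorphism. Hence Theorem~\ref{thm:main}
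holds with \FOPres{} in place of \Ctwo{} on both sides.

\begin{corollary}
For monodic standpoint \FOPres, both problems are \NExpTime-hard and in \NTwoExpTime.
\end{corollary}

Let us record which parts of the earlier arguments have become unnecessary. \citet{GR25} carry
nested modal formulae through their constructions. They therefore need three structural
inductions with modal cases: for permuted worlds, for the selection of witnesses, and for the
recursive translation. After Lemma~\ref{lem:nf}, only plain formulae are moved between
interpretations. Invariance under isomorphism and the relativisation in Lemma~\ref{lem:loc}
then suffice.

They also recover the individuals of the standpoint structure from chains running through all
layers. This takes six axiom schemata, including a binary counter, a theorem that every model
of these axioms is isomorphic to a stack of worlds, and a further axiom and lemma for rigidity.
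All of this is replaced by $\match$ and Lemma~\ref{lem:match}. Our involutions $f_j$ need not
commute, so different paths between two layers may identify their elements differently. This
does no harm, because the final model uses \emph{all} colour-preserving bijections and only
needs to know that one exists.

Compared with the route of \citet{AHKMW25}, the proof for this logic needs no quasimodels, runs
or weak quasimodels, and it uses the decision procedure for \Ctwo{} only as a black box.

\section{Conclusions and Future Work}

We have reproved that monodic standpoint \Ctwo{} reduces to plain \Ctwo{} in polynomial time,
for both general and finite satisfiability. The proof consists of a routine normal form, a
relativisation lemma, a matching lemma and two direct model constructions. The upper bounds of
\citet{GR25} for standpoint extensions of $\mathcal{SHOIQB}_s$ and $\mathcal{SROIQB}_s$ are
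obtained by reduction to \Smon, so Theorem~\ref{thm:main} can be used there unchanged.

Those authors also ask for a translation into plain OWL. As our translation adds just three
kinds of axioms, it may be a convenient starting point for that question, which we have not
pursued here.

\end{document}
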